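\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The comparison theorems for key polynomials]{Taylor expansions and the
comparison theorems between abstract and Mac Lane--Vaqui\'e key polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Consider a field $K$ and a valuation $\mu$ of the rational function field
$K(x)$. When $\mu|_K$ is discrete of rank one, S. Mac Lane \cite{ML} showed how
to reach $\mu$ by successive approximations, each governed by a
\textbf{key polynomial}. M. Vaqui\'e \cite{V} removed the restriction on
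$\mu|_K$. Their key polynomials are defined by divisibility properties in a
graded algebra.

J. Decaup, W. Mahboub and M. Spivakovsky \cite{DMS} introduced
\textbf{abstract key polynomials}. These are defined through an invariant
$\epsilon_\mu(f)$ which compares the value of $f$ with the values of its
derivatives. Each abstract key polynomial $Q$ gives a \textbf{truncation}
$\mu_Q$ of $\mu$, and one writes $Q<Q'$ when $Q'$ is an
\textbf{immediate successor} of $Q$; all the definitions are recalled below.
The main result of \cite{DMS} consists of three comparison theorems, Theorems
23, 26 and 27 in the numbering of the 2016 preprint, which we use throughout.
We give short, self-contained proofs of all three, in arbitrary rank and
characteristic:

\smallskip
Theorem \ref{A}: If $Q$ is an abstract key polynomial for $\mu$, then $\mu_Q$ is
a valuation and admits $Q$ as a Mac Lane--Vaqui\'e key polynomial.

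Theorem \ref{B}: Every immediate successor of $Q$ is also a Mac Lane--Vaqui\'e
key polynomial for $\mu_Q$.

Theorem \ref{C}: If $Q$ is monic and two valuations $\mu,\mu'$ agree in degrees
less than $\deg Q$, while $\mu(Q)<\mu'(Q)$, then $Q$ is an abstract key
polynomial for $\mu'$.
\smallskip

The argument of \cite{DMS} first shows that $\mu_Q$ is multiplicative and
describes its graded algebra. It then differentiates $Q$-expansions, to an order
which depends on the characteristic and is chosen so that a binomial coefficient
does not vanish (Lemma 14 and Proposition 15 there). Theorem \ref{C} needs, in
addition, the existence of a truncation which agrees with the valuation on a
given finite set (Proposition 21 there). J. Novacoski and M. Spivakovsky treat
truncations in a similar way \cite[Propositions 2.6 and 2.7]{NS}.

Later work uses roots. Novacoski \cite{N} expressed $\epsilon_\mu(f)$ in terms
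of the roots of $f$ in $\overline K$. With this and the structure theory of
\cite{Na}, M. Alberich-Carrami\~nana et al.\ \cite{A} shortened the proof of
Theorem \ref{A}. They also determined exactly which Mac Lane--Vaqui\'e key
polynomials are abstract ones, a further result that we do not reprove. They
quote the multiplicativity of $\mu_Q$ and the results on derivatives of
$Q$-expansions from \cite{DMS,NS}. A. Bengu\c s-Lasnier \cite{BL} studied the
Newton polygon of $f(x+T)$ and, starting from the properties of $\mu_Q$ found in
\cite{DMS}, proved that $\mu_Q$ is the restriction of the valuation of
$\overline K[x]$ attached to a minimal pair; see also \cite{NSS}.

Our starting point is the identity
\[
\mu_Q(f)=\min_{b\ge0}\,\{\mu(\partial_bf)+b\,\epsilon_\mu(Q)\}.
\]
The right hand side is a Gauss valuation of $f(x+T)$, so it is multiplicative,
and one sees at once when it equals $\mu(f)$. It is a known construction: in
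rank one it gives the contraction of the disc due to V. Berkovich
\cite[Remark 6.1.3(ii)]{Be}, studied by K. Kedlaya
\cite[Lemma 2.3 and Theorem 2.11]{Ke}. The identity itself can be regarded as a
form of Bengu\c s-Lasnier's theorem with the roots eliminated. Our contribution
is to prove it directly from the definitions, before anything is known about
$\mu_Q$, and to deduce the comparison theorems from it. The reason it holds is
that the terms of a $Q$-expansion have dominant Taylor coefficients in different
degrees, and so cannot cancel. We never compute a derivative of a $Q$-expansion,
and we need no algebraic closure, no structure theorem for graded algebras and
no existence theorem for truncations. None of the results cited above is assumed
in the proofs.

The notation is fixed in \S\ref{prelim}. In \S\ref{key} we recall the two kinds
of key polynomials and prove the identity. The three theorems are proved in
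\S\ref{comparison}.

\section{Notation and conventions}\label{prelim}

All values lie in a totally ordered abelian group $\Gamma$, which we may take to
be divisible, with $\infty$ adjoined. We put $\deg 0=-\infty$.

\begin{itemize}
\item A \textbf{pseudo-valuation} of $K[x]$ is a map
$w\colon K[x]\to\Gamma\cup\{\infty\}$ such that $w(0)=\infty$, $w(1)=0$,
$w(fg)=w(f)+w(g)$ and $w(f+g)\ge\min\{w(f),w(g)\}$. It is a \textbf{valuation}
if $w(f)\neq\infty$ for all $f\ne0$. We identify valuations of $K[x]$ with
valuations of $K(x)$, and $\mu$ always denotes a valuation.

\item The \textbf{formal derivatives} $\partial_bf\in K[x]$ are defined by
$f(x+T)=\sum_{b\ge0}(\partial_bf)T^b$. They are $K$-linear in $f$, and satisfy
$\partial_0f=f$ and $\partial_b(fg)=\sum_{i+j=b}\partial_if\,\partial_jg$.

\item If $Q$ is monic and non-constant, repeated division by $Q$ gives the
\textbf{$Q$-expansion} $f=\sum_jf_jQ^j$ of $f\in K[x]$, with
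$\deg f_j<\deg Q$.
\end{itemize}

\begin{defn}
The \textbf{truncation} of $\mu$ at $Q$ is the map
$\mu_Q(f):=\min_j\mu(f_jQ^j)$.
\end{defn}

Clearly $\mu_Q\le\mu$, with equality in degrees less than $\deg Q$.

\section{The two kinds of key polynomials}\label{key}

\subsection{Mac Lane--Vaqui\'e key polynomials}

Let $w$ be a valuation and $f,g\in K[x]$ non-zero. We write $f\sim_wg$ if
$w(f-g)>\min\{w(f),w(g)\}$; this forces $w(f)=w(g)$. We write $g\mid_wf$ if
$f\sim_wcg$ for some non-zero $c\in K[x]$. This is the same as saying that the
initial form of $g$ divides that of $f$ in the graded algebra
$\mathrm{gr}_wK[x]$.

\begin{defn}
A monic $\phi\in K[x]$ is a \textbf{Mac Lane--Vaqui\'e key polynomial} for $w$
if, for all non-zero $f,g\in K[x]$:
\begin{enumerate}
\item $\phi\mid_wfg$ implies $\phi\mid_wf$ or $\phi\mid_wg$
\quad($w$-irreducibility);
\item $\phi\mid_wf$ implies $\deg f\ge\deg\phi$ \quad($w$-minimality).
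\end{enumerate}
\end{defn}

The next criterion is due to Mac Lane and Vaqui\'e (see \cite[1.15]{V}). We
include its proof, allowing $w'$ to take infinite values so that it covers both
Theorem \ref{A} and Theorem \ref{B}.

\begin{lem}\label{criterion}
Let $w$ be a valuation, $w'\ge w$ a pseudo-valuation and $\phi$ a monic
polynomial. Suppose that $w(\phi)<w'(\phi)$ and that $w=w'$ in degrees less than
$\deg\phi$. Then $\phi$ is a Mac Lane--Vaqui\'e key polynomial for $w$.
\end{lem}

\begin{proof}
Note that $w(c\phi)<w'(c\phi)$ for all $c\ne0$. We claim that, for $f\neq0$,
\[
\phi\mid_wf\iff w(f)<w'(f).
\]
If $f\sim_wc\phi$, then $w'(c\phi)$ and $w'(f-c\phi)$ both exceed $w(f)$, hence
so does $w'(f)$. Conversely, let $w(f)<w'(f)$ and write $f=q\phi+r$ with
$\deg r<\deg\phi$. Then $q\ne0$ and
\[
w(f-q\phi)=w(r)=w'(r)\ge\min\{w'(f),w'(q\phi)\}>\min\{w(f),w(q\phi)\},
\]
so $f\sim_wq\phi$. This proves the claim. Minimality follows at once. So does
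irreducibility, because if $w$ and $w'$ agree on $f$ and on $g$, they agree on
$fg$.
\end{proof}

\subsection{Abstract key polynomials and Taylor expansions}

For non-constant $f\in K[x]$ put
\[
\epsilon_\mu(f):=\max\left\{\frac{\mu(f)-\mu(\partial_bf)}{b}\ :\
b\ge1,\ \partial_bf\neq0\right\}\in\Gamma,
\]
and put $\epsilon_\mu(f):=-\infty$ for $f\in K$.

\begin{defn}
A monic non-constant $Q\in K[x]$ is an \textbf{abstract key polynomial} for
$\mu$ if $\epsilon_\mu(f)<\epsilon_\mu(Q)$ whenever $\deg f<\deg Q$.
\end{defn}

\begin{rem}\label{least}
Let $\gamma\in\Gamma$. Among the polynomials with $\epsilon_\mu(f)>\gamma$, if
there are any, take one of least degree. We may make it monic without changing
$\epsilon_\mu$, and it is then an abstract key polynomial by definition. The
same is true with $\ge\gamma$ in place of $>\gamma$.
\end{rem}

Fix $\gamma\in\Gamma$ and give the variable $T$ in $f(x+T)$ the value $\gamma$.
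That is, put
\[
t_b(f):=\mu(\partial_bf)+b\gamma,\qquad \mu^\gamma(f):=\min_{b\ge0}t_b(f).
\]
For $f\ne0$, let $d_\gamma(f)$ be the \emph{largest} $b$ such that
$t_b(f)=\mu^\gamma(f)$.

\begin{lem}\label{gauss}
Let $f,g,h_1,\dots,h_n$ be non-zero polynomials.
\begin{enumerate}
\item $\mu^\gamma(f)=\mu(f)$ if and only if $\epsilon_\mu(f)\le\gamma$, and
$d_\gamma(f)=0$ if and only if $\epsilon_\mu(f)<\gamma$.
\item $\mu^\gamma$ is a valuation, and $d_\gamma(fg)=d_\gamma(f)+d_\gamma(g)$.
\item If the integers $d_\gamma(h_i)$ are pairwise distinct, then
$\mu^\gamma(h_1+\dots+h_n)=\min_i\mu^\gamma(h_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $t_0(f)=\mu(f)$. The inequality $\epsilon_\mu(f)\le\gamma$ says that
$t_b(f)\ge t_0(f)$ for all $b\ge1$, and $\epsilon_\mu(f)<\gamma$ says that
$t_b(f)>t_0(f)$ for all $b\ge1$.

(2) This is Gauss's lemma. The ultrametric inequality holds because each
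$\partial_b$ is additive. Put $k=d_\gamma(f)$, $l=d_\gamma(g)$ and
$s=\mu^\gamma(f)+\mu^\gamma(g)$. We have $t_i(f)+t_j(g)\ge s$ for all $i,j$,
with equality for $(i,j)=(k,l)$ and strict inequality if $i>k$ or $j>l$. By the
Leibniz rule, $t_b(fg)\ge s$ for all $b$, with equality for $b=k+l$ and strict
inequality for $b>k+l$. Hence $\mu^\gamma(fg)=s$ and $d_\gamma(fg)=k+l$.

(3) Let $m=\min_i\mu^\gamma(h_i)$. Among the indices attaining this minimum, let
$k$ be the one for which $b:=d_\gamma(h_k)$ is largest. For $i\ne k$, either
$\mu^\gamma(h_i)>m$ or $d_\gamma(h_i)<b$. In both cases $t_b(h_i)>m=t_b(h_k)$.
Hence $t_b(\sum h_i)=m$, so $\mu^\gamma(\sum h_i)\le m$. The opposite inequality
is the ultrametric one.
\end{proof}

\begin{prop}\label{identity}
Let $Q$ be an abstract key polynomial for $\mu$ and let
$\gamma=\epsilon_\mu(Q)$. Then $\mu_Q=\mu^\gamma$. Consequently, $\mu_Q$ is a
valuation and, for every $f\in K[x]$,
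\begin{equation}\label{equality}
\mu_Q(f)=\mu(f)\iff\epsilon_\mu(f)\le\epsilon_\mu(Q).
\end{equation}
\end{prop}

\begin{proof}
Let $f=\sum f_jQ^j$ be the $Q$-expansion of $f\ne0$, with the zero terms
omitted. Since $\epsilon_\mu(f_j)<\gamma=\epsilon_\mu(Q)$, Lemma \ref{gauss}(1)
shows that $\mu^\gamma$ and $\mu$ agree on $Q$ and on each $f_j$, and that
\begin{equation}\label{degrees}
d_\gamma(f_j)=0<d_\gamma(Q).
\end{equation}
By Lemma \ref{gauss}(2), $\mu^\gamma(f_jQ^j)=\mu(f_jQ^j)$, and the integers
$d_\gamma(f_jQ^j)=j\,d_\gamma(Q)$ are pairwise distinct. Lemma \ref{gauss}(3)
now gives $\mu^\gamma(f)=\min_j\mu(f_jQ^j)=\mu_Q(f)$. The two consequences are
parts (2) and (1) of the Lemma.
\end{proof}

\section{Comparison of abstract and Mac Lane--Vaqui\'e key polynomials}
\label{comparison}

\begin{defn}
Let $Q$ be an abstract key polynomial for $\mu$. An \textbf{immediate successor}
of $Q$ is a polynomial of least degree among the abstract key polynomials $Q'$
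with $\epsilon_\mu(Q')>\epsilon_\mu(Q)$. For such a $Q'$ we write $Q<Q'$.
\end{defn}

\begin{thm}\label{A}
If $Q$ is an abstract key polynomial for $\mu$, then it is a Mac
Lane--Vaqui\'e key polynomial for the valuation $\mu_Q$.
\end{thm}

\begin{proof}
Put $w'(f):=\mu(f_0)$, where $f_0$ is the remainder of $f$ modulo $Q$. Then
$w'\ge\mu_Q$, with equality in degrees less than $\deg Q$, and
$w'(Q)=\infty>\mu_Q(Q)$. By Lemma \ref{criterion}, it suffices to show that $w'$
is a pseudo-valuation. Only multiplicativity needs proof. In other words, if
$f,g$ are non-zero of degree less than $\deg Q$ and $fg=qQ+r$ with
$\deg r<\deg Q$, we must show that $\mu(r)=\mu(f)+\mu(g)$.

We may assume $q\ne0$. Let $\gamma=\epsilon_\mu(Q)$, so that
$\mu_Q=\mu^\gamma$. By \eqref{degrees} and Lemma \ref{gauss}(2), we have
$d_\gamma(fg)=0<d_\gamma(-qQ)$. Applying Lemma \ref{gauss}(3) to $r=fg-qQ$, we
get
\[
\mu(r)=\mu_Q(r)\le\mu_Q(fg)\le\mu(r),
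\]
where the last inequality holds because $r$ is a term of the $Q$-expansion of
$fg$. Thus $\mu(r)=\mu_Q(fg)=\mu_Q(f)+\mu_Q(g)=\mu(f)+\mu(g)$.
\end{proof}

\begin{thm}\label{B}
If $Q<Q'$ are abstract key polynomials for $\mu$, then $Q'$ is a Mac
Lane--Vaqui\'e key polynomial for $\mu_Q$.
\end{thm}

\begin{proof}
By Remark \ref{least} and the definition of an immediate successor, $Q'$ has
least degree among \emph{all} the polynomials $f$ with
$\epsilon_\mu(f)>\epsilon_\mu(Q)$. By \eqref{equality}, these are exactly the
polynomials with $\mu_Q(f)<\mu(f)$. So Lemma \ref{criterion} applies to
$w=\mu_Q$, $w'=\mu$ and $\phi=Q'$.
\end{proof}

\begin{thm}\label{C}
Let $Q\in K[x]$ be monic, and let $\mu,\mu'$ be valuations of $K(x)$ such that
\begin{enumerate}
\item $\mu'(f)=\mu(f)$ whenever $\deg f<\deg Q$;
\item $\mu'(Q)>\mu(Q)$.
\end{enumerate}
Then $Q$ is an abstract key polynomial for $\mu'$.
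\end{thm}

\begin{proof}
By (2), $Q$ is not constant. Suppose that it is not an abstract key polynomial
for $\mu'$. By Remark \ref{least}, there is then an abstract key polynomial $g$
for $\mu'$ with $\deg g<\deg Q$ and
$\epsilon_{\mu'}(g)\ge\epsilon_{\mu'}(Q)$. Applying \eqref{equality} to $\mu'$
and $g$, we obtain $\mu'_g(Q)=\mu'(Q)$.

We conclude as in \cite{DMS}. Let $Q=\sum Q_jg^j$ be the $g$-expansion of $Q$.
By (1), $\mu$ and $\mu'$ agree on $g$ and on each $Q_j$. Therefore
\[
\mu(Q)\ge\min_j\mu(Q_jg^j)=\min_j\mu'(Q_jg^j)=\mu'_g(Q)=\mu'(Q),
\]
which contradicts (2).
\end{proof}

\begin{rem}
The augmentations of a valuation $\mu$ along a Mac Lane--Vaqui\'e key polynomial
$Q$, constructed in \cite{V}, satisfy (1) and (2). So $Q$ is an abstract key
polynomial for each of them. In this sense Theorem \ref{C} is a partial converse
of Theorem \ref{B} (see \cite[Corollary 29]{DMS}).
\end{rem}

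\end{document}
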